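\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,enumitem,booktabs,array}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\e}{\mathrm e}

\title{A Short Proof of the Tight Competitive Ratio of Greedy\\
for Online Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Steiner Forest, $k$ pairs of vertices are revealed in sequence, and
each pair must be connected on arrival by edges that are then kept forever.
Greedy serves each pair at the least possible additional cost. Gholami,
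Hajiaghayi, Hajiaghayi, and Jabbarzade (2026) recently showed that its
competitive ratio is $\Theta(\log k\log\log k)$, disproving a conjecture of
Awerbuch, Azar, and Bartal (SODA 1996).

In this paper, we give short, self-contained proofs of both bounds. For the
upper bound, we count walks along Euler tours of one fixed optimal forest. The
count bounds greedy's payments at each cost scale by the growth of balls between
two radii of polylogarithmic ratio, and these bounds telescope. For the lower
bound, we add independent random shortcuts to a path and delete one shortcut
from every short cycle.
\end{abstract}

\section{Introduction}

An instance of online Steiner Forest consists of an undirected graph $G$ with
positive edge costs, known from the start, and a sequence of terminal pairs
$(s_1,t_1),\dots,(s_k,t_k)$. When a pair appears, the algorithm must extend its
set of purchased edges so that the pair is connected. The \emph{greedy}
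algorithm treats the edges it owns as free and completes a shortest
$s_i$--$t_i$ path. We write $\ALG$ for its total cost, and $\OPT$ for the least
cost of a subgraph connecting all $k$ pairs.

Awerbuch, Azar, and Bartal~\cite{AAB04} showed that
$\ALG=O(\log^2k)\OPT$ and conjectured that one logarithm suffices. Bamas,
Drygala, and Maggiori~\cite{BDM22} reached $O(\log k\log\log k)$ under the
assumption that the original distance of every pair is within a polylogarithmic
factor of what greedy pays for it. Gholami, Hajiaghayi, Hajiaghayi, and
Jabbarzade~\cite{GHHJ26} removed this assumption and found a matching lower
bound.

The upper bound in~\cite{GHHJ26} is intricate. It records the merger history of
greedy's components, cuts a reference forest into zones, and extracts a dense
core of zones. It then rebuilds the forest on that core using dominating sets,
while protecting the connections needed at later scales, and runs this process
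separately on $\Theta(\log\log k)$ classes of scales. In this work, we show that
none of this machinery is needed. Our proof never modifies the optimal forest,
and it handles all scales with one potential function.

\subsection{Main Results}

We reprove both theorems of~\cite{GHHJ26}, with explicit constants.

\begin{theorem}[Upper bound]\label{thm:main}
Consider any finite undirected graph with positive edge costs and any $k\ge1$
terminal pairs, each lying in a connected component of the graph. Let
$L=\lceil\log_2(5k)\rceil$ and $h=\lceil\log_2(65L^2)\rceil$. However ties are
broken, greedy satisfies
\[
 \ALG\le\bigl(16+160L(h+1)\bigr)\OPT
 =O\bigl(\log(2k)\log\log(4k)\bigr)\OPT .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $k\ge2^{64}$ there is an instance with $k$ terminal pairs and
$\OPT>0$ on which, however ties are broken,
\[
 \ALG\ge\frac{\log_2k\cdot\log_2\log_2k}{4608}\,\OPT .
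\]
\end{theorem}

\begin{corollary}
On instances with $k$ terminal pairs, greedy has competitive ratio
$\Theta(\log k\log\log k)$.
\end{corollary}

The proofs do not rely on any result from the literature.
Table~\ref{tab:compare} compares them with the original ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.22\linewidth}
>{\raggedright\arraybackslash}p{0.42\linewidth}
>{\raggedright\arraybackslash}p{0.29\linewidth}@{}}
\toprule
Task & Proof in~\cite{GHHJ26} & This paper\\
\midrule
Finding short pairs & Lifetime trees, an entropy bound, nearest-predecessor
sums & One marking rule\\
Bounding one scale & Cycle rank, small trees, zones, dense core, forest surgery
& One weighted walk count\\
Combining scales & Strided classes, an evolving forest, future marks
& A telescoping sum\\
Lower bound & Random ranked matching, lazy exposure, Maclaurin's inequality
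& Independent edges and a first moment\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Online Network Design.}
For online Steiner Tree, Imase and Waxman~\cite{IW91} proved that greedy is
$O(\log k)$-competitive and that no algorithm does asymptotically better.
Westbrook and Yan~\cite{WY95} introduced the forest version, for which Berman
and Coulston~\cite{BC97} gave a non-greedy $O(\log k)$-competitive algorithm.
Grouping greedy's payments by scale and exploiting high girth within a scale
goes back to~\cite{AAB04}.

The closest work to ours is~\cite{GHHJ26}, and we keep two ideas from its upper
bound. One is to exchange a terminal pair for a pair of nearby terminals that
greedy connects in the same step; our chords are a variant of its helpful pairs.
The other is to absorb the exceptions into a constant fraction of $\ALG$. Our
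construction of these pairs is different, as is everything that follows it.

\paragraph{Walk Counting and Ball Growth.}
Counting walks through their geometric mean is the method of Alon, Hoory, and
Linial~\cite{AHL02} for the Moore bound in irregular graphs. Turning a tree into
a tour with chords, and then playing a dispersion lemma against a counting
lemma, follows Bodwin's analysis of light spanners~\cite{Bod25}. Logarithms of
ratios of ball sizes, summed over scales, are familiar from the tree embeddings
of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}. We join these ideas by weighting
each walk with the size of a ball around its endpoint.

\paragraph{Girth and Lower Bounds.}
The plan of our lower bound is that of~\cite{GHHJ26}: random shortcuts over a
path are requested in order of decreasing price, and cheap detours are counted
with exponential weights. Our change is to draw the shortcuts independently and
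to use the deletion method of Erd\H{o}s~\cite{Erd59}, which removes all
conditioning. The graphs in~\cite{GHHJ26} also have maximum degree three. That
property is not part of the theorem, and we do not enforce it.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines both arguments, and
Section~\ref{sec:prelim} sets up notation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Overview of the Proofs}\label{sec:overview}

\subsection{Upper Bound: Payments Force Balls to Grow}

\paragraph{1. Short chords.}
Consider the pairs for which greedy pays $\Theta(\rho)$. Apart from a cheap set
of exceptions, each of them yields a \emph{chord}: two terminals that were at
residual distance more than $4\rho$ before the step, are connected after it, and
have original distance $O(\rho\log k)$.

\paragraph{2. A local Moore bound.}
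Scale costs so that $\OPT=k$, and place $O(k)$ \emph{sites} along Euler tours of
the optimal trees, at most one unit apart. Walk $\rho$ steps along the tours,
with the option of crossing each chord encountered. Many chords give many walks.
Walks from a common start end far from each other, since no short cycle passes
through a chord. They also end near the start, unless they cross unusually many
chords. So many disjoint balls of radius $\rho$ fit into a ball of radius
$O(\rho\log^2k)$. If there are $m$ chords and $V_r(x)$ counts the sites within
distance $r$ of the site $x$, this gives
\[
 m\rho\le\sum_x\log_2\frac{2V_{2^h\rho}(x)}{V_\rho(x)},
 \qquad 2^h=\Theta(\log^2k).
\]

\paragraph{3. Telescoping.}
The quantity $\log_2V_r(x)$ grows by only $O(\log k)$ over all radii. As $\rho$
runs through the powers of two, each increase is counted at most
$h=O(\log\log k)$ times. This is the source of the two factors in
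Theorem~\ref{thm:main}.

\subsection{Lower Bound: Independent Shortcuts on Many Levels}

Take a unit-cost path on $N$ vertices, and let $q=\Theta(\log N)$. For each of
$\Theta(\log q)$ levels $j$, add about $N/2^j$ random shortcuts of price $2^jq$.
Every level then has total price $\Theta(Nq)$. When the shortcuts are requested
from the highest level down, greedy can avoid buying one only if it lies on a
cycle that is short in a suitable sense. There are so few such cycles that we
can afford to break them all.

\section{Preliminaries}\label{sec:prelim}

Let $c(\cdot)$ denote cost, and let $A_i$ be the set of edges that greedy owns
after step $i$, with $A_0=\varnothing$. We write $d$ for distance in $G$, and
$d_i$ for the \emph{residual distance} before step $i$, in which the edges of
$A_{i-1}$ are free. Greedy's $i$th \emph{payment} is $p_i=d_i(s_i,t_i)$, so
$\ALG=\sum_ip_i=c(A_k)$. We have $d=d_1\ge d_2\ge\cdots\ge d_{k+1}$, and two
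vertices $u,v$ satisfy $d_{i+1}(u,v)=0$ exactly when $A_i$ connects them.

It is convenient to view an edge $e$ as a line segment of length $c(e)$. Then
$d$ and $d_i$ are also defined for points inside edges, and they obey the
triangle inequality. Finally, $F^*$ is an optimal forest without isolated
vertices. Each of its trees contains a terminal pair, so it has at most $k$
trees.

\section{The Upper Bound}\label{sec:upper}

If $\OPT=0$, greedy pays nothing. Otherwise, rescale the costs so that $\OPT=k$.
Throughout this section, $L\ge3$ and $h$ are as in Theorem~\ref{thm:main}.

\subsection{Cost Batches and Chords}

\begin{definition}[Batch]
For $0\le b<L$, the \emph{batch} of \emph{scale} $\rho=2^b$ is
$B_b=\{i:8\rho<p_i\le16\rho\}$. Its \emph{terminals} are the vertices $s_i,t_i$
with $i\in B_b$.
\end{definition}

Since $p_i\le\OPT=k$, every pair with $p_i>8$ lies in a batch. The other pairs
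pay at most $8k$ in total.

\begin{definition}[Chord]\label{def:chord}
Let $i$ belong to a batch of scale $\rho$. A \emph{chord} for $i$ is a pair
$(x_i,z_i)$ of terminals of that batch such that
\[
 d_i(x_i,z_i)>4\rho,\qquad d_{i+1}(x_i,z_i)=0,\qquad d(x_i,z_i)\le64L\rho .
\]
\end{definition}

\begin{lemma}\label{lem:chords}
The pairs that lie in a batch but have no chord pay at most $\ALG/2$ in total.
\end{lemma}

\begin{proof}
Fix a batch of scale $\rho$ and put $R=64L\rho$. If $d(s_i,t_i)\le R$, then
$(s_i,t_i)$ is itself a chord. Call the other pairs of the batch \emph{long}.
Go through the long pairs $i$ in order of arrival, and for $u=s_i$ and then
$u=t_i$ apply the following rule:
\begin{quote}
\emph{Mark $u$, unless $A_i$ contains a path of cost at most $R$ from $u$ to a
vertex that is already marked.}
\end{quote}
Let $X$ be the final set of marked vertices.

Suppose $u$ is marked at step $i$. The set $A_i$ contains an $s_i$--$t_i$ path,
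and this path costs more than $R$. Let $Q_u$ be its portion of length $R/2$
starting at $u$. If $Q_u$ met $Q_{u'}$ for a previously marked $u'$, then $A_i$
would contain a $u$--$u'$ path of cost at most $R$, and $u$ would not have been
marked. So these portions are disjoint parts of $A_k$, and $|X|\le2\ALG/R$.

Now let $i$ be long. By the rule, $A_i$ joins $s_i$ to some $u\in X$ and $t_i$
to some $v\in X$ by paths of cost at most $R$, possibly trivial. If
$d_i(u,v)=0$, then
\[
 8\rho<p_i\le d_i(s_i,u)+d_i(v,t_i),
\]
so $(s_i,u)$ or $(v,t_i)$ is a chord for $i$. Otherwise $u$ and $v$ are
connected in $A_i$ but not in $A_{i-1}$. The number of greedy components meeting
$X$ then drops at step $i$, which can happen at most $|X|$ times.

The pairs of this batch without a chord therefore pay at most
$16\rho\cdot2\ALG/R=\ALG/(2L)$, and there are $L$ batches.
\end{proof}

Fix one chord for every pair that has one, and let $m_b$ be the number of pairs
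in $B_b$ with a chord. By Lemma~\ref{lem:chords},
\begin{equation}\label{eq:reduction}
 \ALG\le8k+\frac{\ALG}{2}+16\sum_{b=0}^{L-1}m_b2^b .
\end{equation}

\subsection{Tours, Sites, and Trips}

For each tree of $F^*$, fix a directed closed \emph{tour} that traverses every
edge of the tree twice. The tours have total length $2k$.

\begin{definition}[Sites]
On each tour, of length $\lambda$ say, place $\lceil\lambda\rceil$ equally
spaced \emph{sites}. For each end of each chord, add a private site at a place
where a tour visits that vertex. Sites remain distinct even if their locations
in $G$ coincide. Order the sites of each tour cyclically along it, breaking ties
arbitrarily, and let $x^+$ be the successor of $x$.
\end{definition}

From now on, a chord joins its two private sites, so no site is an end of two
chords. The number $n$ of sites satisfies
\[
 n\le(2k+k)+2k=5k\le2^L .
\]
The map $x\mapsto x^+$ is a permutation of the sites, and $d(x,x^+)\le1$. Let
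$V_r(x)$ be the number of sites $y$ with $d(x,y)\le r$. Our potential is
\[
 \Phi(r)=\sum_x\log_2V_r(x),\qquad\text{which satisfies}\quad0\le\Phi(r)\le nL .
\]
The sites and the potential are the same for all batches.

Until the end of Section~\ref{sec:count}, fix a batch of scale $\rho$. The word
``chord'' now refers only to its $m$ chords. A tree of $F^*$ containing a
terminal of the batch connects a pair whose payment exceeds $8\rho$, so it costs
more than $8\rho$. Hence
\begin{equation}\label{eq:longtour}
 \text{every tour containing an end of a chord has more than $\rho$ sites.}
\end{equation}

\begin{definition}[Trip]
From a site $x$, one can always \emph{advance} to $x^+$. If $x$ is an end of a
chord $xz$, one may instead \emph{jump} to $z$ and then advance to $z^+$. Either
action is one \emph{step}, and a \emph{$t$-trip} is a sequence of $t$ successive
steps.
\end{definition}

\begin{lemma}[Dispersion]\label{lem:dispersion}
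If two different $\rho$-trips start at the same site and end at $y$ and $y'$,
then $d(y,y')>2\rho$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the multigraph on the sites with an edge of length $d(x,x')$
between every two sites $x,x'$, together with the chords as extra edges of
length zero. We first observe that
\begin{equation}\label{eq:girth}
 \text{every cycle of $\Gamma$ that contains a chord has length more than $4\rho$.}
\end{equation}
Indeed, let $(x_i,z_i)$ be the chord of largest index on the cycle. Every other
chord on the cycle has $d_i$-distance zero between its ends, and $d_i\le d$. So
the rest of the cycle has length at least $d_i(x_i,z_i)>4\rho$.

The two trips agree until they reach an end $u$ of some chord $uv$, where the
first, say, advances and the second jumps to $v$. In particular, every tour they
visit contains an end of a chord. Both trips are walks in $\Gamma$ of length at
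most $\rho$.

Neither trip visits a site twice. Otherwise, take a shortest closed subwalk. By
\eqref{eq:longtour} it cannot consist of advances alone, so it uses a chord. It
is not a single chord crossed back and forth, because every jump is followed by
an advance. It is therefore a cycle that contradicts \eqref{eq:girth}.

Consequently, once the trips have separated, neither crosses the chord $uv$, as
that would revisit $u$. Follow the first trip from $u$ to $y$, move directly to
$y'$, and follow the second trip backward to $v$. This $u$--$v$ walk avoids the
chord $uv$ and has length at most $2\rho+d(y,y')$. It contains a path that forms
a cycle with the chord, so \eqref{eq:girth} gives $2\rho+d(y,y')>4\rho$.
\end{proof}

\subsection{Counting Trips}\label{sec:count}

\begin{lemma}[Local Moore bound]\label{lem:moore}
The number of chords satisfies $m\rho\le n+\Phi(2^h\rho)-\Phi(\rho)$.
\end{lemma}

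\begin{proof}
Give a trip that makes $J$ jumps and ends at $y$ the weight $2^{-J}V_\rho(y)$.
Let $W_t(x)$ be the total weight of the $t$-trips starting at $x$, so that
$W_0(x)=V_\rho(x)$. We bound $\prod_xW_\rho(x)$ from both sides.

If $x$ is not an end of a chord, then $W_{t+1}(x)=W_t(x^+)$. For a chord $uv$,
put $\alpha=W_t(u^+)$ and $\beta=W_t(v^+)$. Then
\[
 W_{t+1}(u)\,W_{t+1}(v)
 =\Bigl(\alpha+\frac\beta2\Bigr)\Bigl(\beta+\frac\alpha2\Bigr)
 =\frac54\alpha\beta+\frac{\alpha^2+\beta^2}{2}
 \ge2\alpha\beta .
\]
The chords have disjoint ends and $x\mapsto x^+$ is a permutation, so
$\prod_xW_{t+1}(x)\ge2^m\prod_xW_t(x)$. After $\rho$ steps,
\begin{equation}\label{eq:many}
 \prod_xW_\rho(x)\ge2^{m\rho}\prod_xV_\rho(x).
\end{equation}

For the other side, fix $x$. By Lemma~\ref{lem:dispersion}, the balls of radius
$\rho$ around the ends of the $\rho$-trips from $x$ are pairwise disjoint. The
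trips with more than $L$ jumps thus have total weight at most $2^{-L}n\le1$. A
trip with at most $L$ jumps ends within distance $\rho+L\cdot64L\rho$ of $x$, by
Definition~\ref{def:chord}. Its ball therefore lies within distance
$(64L^2+2)\rho\le2^h\rho$ of $x$, and these trips have total weight at most
$V_{2^h\rho}(x)$. Hence
\[
 W_\rho(x)\le V_{2^h\rho}(x)+1\le2V_{2^h\rho}(x).
\]
Substituting this into \eqref{eq:many} and taking logarithms proves the lemma.
\end{proof}

\subsection{Telescoping and Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing over the batches,
\begin{align*}
 \sum_{b=0}^{L-1}m_b2^b
 &\le nL+\sum_{b=0}^{L-1}\bigl(\Phi(2^{b+h})-\Phi(2^b)\bigr)
 &&\text{(by Lemma~\ref{lem:moore})}\\
 &=nL+\sum_{b=0}^{h-1}\bigl(\Phi(2^{b+L})-\Phi(2^b)\bigr)
 &&\text{(telescoping)}\\
 &\le5kL(h+1).
 &&\text{(since $0\le\Phi\le nL$ and $n\le5k$)}
\end{align*}
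Now \eqref{eq:reduction} gives $\ALG\le16k+160kL(h+1)$, and $k=\OPT$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{The path and the random shortcuts}

Fix an integer $g\ge2$, and set $q=4^g$ and $N=4^q$. Let $F$ be the path on the
vertices $1,\dots,N$, with unit edge costs. Independently for each unordered
pair of distinct vertices, add at most one \emph{shortcut} between them. For
$1\le j\le g$, the pair receives a shortcut of \emph{level} $j$ and cost $2^jq$
with probability $2^{-j}/(18N)$. The expected total cost of the shortcuts is
\begin{equation}\label{eq:price}
 \binom N2\sum_{j=1}^g\frac{2^{-j}}{18N}\,2^jq=\frac{gq(N-1)}{36}.
\end{equation}

\begin{definition}[Short cycle]
For $1\le j\le g$, the \emph{$j$-length} of an edge is $1$ for an edge of $F$,
is $q$ for a shortcut of level less than $j$, and is $0$ for any other shortcut.
A cycle is \emph{$j$-short} if its total $j$-length is at most $2^jq$.
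\end{definition}

\subsection{Why few cycles are short}

\begin{lemma}\label{lem:cycles}
For each $j$, the expected number of $j$-short cycles is at most $\e^q$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-j}$, and give an edge or cycle of $j$-length $\ell$ the weight
$\e^{-\theta\ell}$. A $j$-short cycle has weight at least $\e^{-q}$, so it is
enough to show that the expected total weight of all cycles is at most $1$.

We have $\theta q\ge1/\theta$, and so $\e^{-\theta q}\le\theta$. The expected
weight of the shortcut on a given pair, counted as zero if there is none, is
therefore
\[
 \frac1{18N}\Bigl(\sum_{i=j}^g2^{-i}+\e^{-\theta q}\sum_{i=1}^{j-1}2^{-i}\Bigr)
 \le\frac{2\theta+\theta}{18N}=\frac{\theta}{6N}.
\]

A cycle traverses some $r\ge1$ shortcuts $u_1v_1,\dots,u_rv_r$ in order, and
runs along $F$ from $v_a$ to $u_{a+1}$, with indices taken modulo $r$. It is
determined by the vertices $v_a$ and the offsets $x_a=u_{a+1}-v_a\in\mathbb Z$,
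and its edges in $F$ contribute the weight $\prod_a\e^{-\theta|x_a|}$. Its
shortcuts lie on distinct pairs, so they are independent. Since
\[
 \sum_{x\in\mathbb Z}\e^{-\theta|x|}=1+\frac2{\e^\theta-1}\le\frac3\theta,
\]
the expected total weight of all cycles is at most
\[
 \sum_{r\ge1}N^r\Bigl(\frac3\theta\Bigr)^r\Bigl(\frac{\theta}{6N}\Bigr)^r
 =\sum_{r\ge1}2^{-r}=1.\qedhere
\]
\end{proof}

\subsection{The instance and the competitive ratio}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $k\ge2^{64}$, let $g\ge2$ be the largest integer with
$N^2=16^{4^g}\le k$. For every $j$, delete one shortcut from each $j$-short
cycle. A shortcut costs at most $2^gq$, so by Lemma~\ref{lem:cycles} the expected
cost deleted is at most
\[
 g\,\e^q\,2^gq\le\frac{gq(N-1)}{72}.
\]
Here we used $2^g=\sqrt q$ and the inequality $72\sqrt q\,\e^q\le4^q-1$, which
holds for $q\ge16$. By \eqref{eq:price}, some outcome leaves a graph $G$ that
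has no $j$-short cycle for any $j$ and whose shortcuts cost at least
$gq(N-1)/72$ in total. This graph is simple, since a shortcut parallel to an
edge of $F$ would form a $1$-short cycle.

Request the endpoints of each shortcut of $G$, in nonincreasing order of level.
We claim that at each step greedy buys exactly the requested shortcut. Suppose
this has held so far, and let the next shortcut $f$ have level $j$. Greedy owns
no edge of $F$ and no shortcut of level less than $j$, so the residual cost of
every edge is at least its $j$-length. Any other path between the ends of $f$
forms a cycle with $f$. That cycle is not $j$-short, and $f$ has $j$-length zero,
so the path has residual cost more than $2^jq$. Thus $f$ is the unique shortest
path, which proves the claim.

There are at most $N^2\le k$ requests, and we repeat the last one until there
are exactly $k$. Greedy pays at least $gq(N-1)/72$, while $F$ shows that
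$0<\OPT\le N-1$. The maximality of $g$ gives $\log_2k<16q$, and hence
$\log_2\log_2k<2g+4\le4g$. Therefore
\[
 \frac{\ALG}{\OPT}\ge\frac{gq}{72}
 \ge\frac{\log_2k\cdot\log_2\log_2k}{4608}.\qedhere
\]
\end{proof}

\end{document}
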